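# Clock transitions without direct flip-flops in silicon donor spin qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipolar coupling forces a trade-off between the density of solid-state spin qubits and their coherence time. Clock transitions (CTs) remove the Ising part of this coupling, and have given an electron spin coherence time of 2.7 s for bismuth donors in silicon [1]. However, they leave the direct flip-flop, which caps the coherence time at a value inversely proportional to the donor concentration $n$ [1,2]. Here we show theoretically that the same donors have 28 "dark" CTs at which this cap is absent. For an unpolarized ensemble of any size, with static local fields of spread $\sigma$ in a specified window, we prove that the coherence time is at least of order $\sigma/n^2$, up to a squared logarithm. For an ensemble prepared in the qubit levels, we obtain the exact dilute-limit echo decay, whose time constant scales as $n^{-2}$ without any disorder. At 132 mT and 6.59 GHz, and at the concentration of the 2.7 s measurement, this puts the donor–donor limit at about $2\times10^5$ s or more.

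---

Electron spins in isotopically enriched crystals are among the most coherent solid-state qubits. Phosphorus donors in $^{28}$Si reach coherence times ($T_{2e}$) of about 10 s, either by extrapolation [3] or directly at a near-zero-field CT [4], and 11 s has been reported in diamond [5]. For bismuth donors (Si:Bi), Wolfowicz *et al.* [1] measured 2.7 s at $n=3.6\times10^{14}$ cm$^{-3}$, on a transition whose frequency $f$ obeys $df/dB=0$. They found $1/T_{2e}$ to be nearly linear in $n$, and identified direct flip-flops (dFF) between donors as the limiting process.

Flip-flops can usually be suppressed by detuning neighbours with a magnetic field gradient [3], but a CT is insensitive to such detuning by construction. Lang *et al.* [2] showed, using pair-cluster calculations, that $T_{2e}$ at the Si:Bi CT therefore saturates as local fields grow. Their estimate of the saturated value is

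$$T_{2e}^{(M)}\approx\frac{120}{\pi\nu},\qquad \nu=nJ_0,\qquad J_0=\frac{\mu_0}{4\pi}\hbar\gamma_e^2 . \tag{1}$$

At the concentration above, $\nu=117.5$ s$^{-1}$ and $T_{2e}^{(M)}\approx0.3$ s. They attributed the longer measured time to non-magnetic inhomogeneity. They also found refocusing points for specially prepared pairs, but these lie away from the CTs. In rare-earth crystals, flip-flops have been evaded by selecting rare, strongly detuned pairs of ions [6].

Earlier studies of Si:Bi located its dipole-allowed CTs, including lines that become forbidden at high field [7,8]. Field-insensitive transitions with $\Delta m_F=2$ are, however, familiar in trapped $^{87}$Rb [9]. In this Letter, we show that their counterparts in Si:Bi remove the dFF limit, and we quantify what remains in the interacting many-donor system.

We use the isotropic spin Hamiltonian

$$H_0=B(\gamma_eS_z-\gamma_nI_z)+A\,\vec S\cdot\vec I , \tag{2}$$

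with $I=9/2$, $A=1.47517$ GHz, $\gamma_e=27.997$ GHz/T and $\gamma_n=7$ MHz/T [1]. Energies in formulae are angular frequencies, and values quoted in Hz are divided by $2\pi$. Let $W=5A$, $\gamma=\gamma_e+\gamma_n$ and $x=\gamma B/W$. We label the eigenstates by their low-field quantum numbers $|F,m\rangle$. With upper signs for $F=5$ and lower signs for $F=4$, they satisfy [7]

$$E=-\frac A4-\gamma_nBm\pm\frac W2R_m,\qquad \langle S_z\rangle=\pm\frac12\cos\beta_m, \tag{3}$$

where $R_m=(1+2mx/5+x^2)^{1/2}$ and $\cos\beta_m=(x+m/5)/R_m$. For $m=\pm5$ these expressions apply when $x<1$.

Take a qubit with levels $|u\rangle=|5,m\rangle$ and $|l\rangle=|4,m'\rangle$, where $|m|,|m'|\le4$. Exactly 40 such transitions have a CT at $B>0$ (see Supplementary Material). Neglecting $\gamma_n$, and writing $\sin\alpha=-m/5$ and $\sin\alpha'=-m'/5$, they lie at

$$x=\frac{\sin\frac12(\alpha+\alpha')}{\cos\frac12(\alpha-\alpha')},\qquad f=W\cos\tfrac12(\alpha+\alpha'). \tag{4}$$

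Eight have $|m-m'|=1$ and form the four doublets of Ref. [1]. Four have $m=m'$. The other 28 have $|m-m'|\ge2$, and we call these *dark*.

Let $\vec M=\vec S-(\gamma_n/\gamma_e)\vec I$, and let $P$ project onto the two qubit levels. Each component of $\vec M$ changes $m$ by at most one, and $\langle M_z\rangle=\gamma_e^{-1}dE/dB$. At a dark CT we therefore have

$$P\vec MP=\mu\,\hat z\,P \tag{5}$$

for a number $\mu$. This is the Knill–Laflamme error-detection condition [10] for all three components of the magnetic field.

Our main example is $|u\rangle=|5,0\rangle$, $|l\rangle=|4,-4\rangle$. Equation (4) gives $x=1/2$, and including $\gamma_n$ places the CT at 132.0 mT and 6.593 GHz. This qubit can still be driven through electron-like matrix elements. Along the chain

$$|5,0\rangle\leftrightarrow|4,-1\rangle\leftrightarrow|5,-2\rangle\leftrightarrow|4,-3\rangle\leftrightarrow|4,-4\rangle ,$$

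the elements of $S_x$ have moduli 0.34, 0.20, 0.25 and 0.20, compared with 0.5 for a free electron. Three selective $\pi$ pulses, one pulse on the last link, and the first three in reverse give any qubit rotation, up to phases. Doublet lines can be separated using circular polarization [11].

We now consider the coupling between donors, keeping the full dipolar interaction:

$$V=\sum_{i<j}V_{ij},\qquad V_{ij}=\frac{J_0}{r_{ij}^3}\left[\vec M_i\cdot\vec M_j-3(\vec M_i\cdot\hat r_{ij})(\vec M_j\cdot\hat r_{ij})\right]. \tag{6}$$

At an allowed CT, the matrix element $\langle u|\vec M|l\rangle$ that produces the resonance line also produces dFF. At a dark CT, Eq. (5) makes $V_{ij}$ a constant within the qubit levels of the pair. Both the Ising term and the dFF then vanish.

A dark qubit can still flip-flop with a neighbour that occupies a third level. However, every such process uses a field-*sensitive* transition. Local magnetic fields detune all of them while leaving the qubit unaffected to first order.

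We begin with an unpolarized ensemble, in which all 20 levels are equally occupied, as is nearly the case in Ref. [1]. The donors are placed at random (Poisson) positions in an arbitrary bounded region, with $B$ set to any dark CT. Donor $i$ has an additional static term $h_iS_z$ and a hyperfine constant $A_i$. We assume that:

- the $h_i$ are independent of each other and of all other parameters;
- $|h_i|\le\sigma$, with probability density at most $1/\sigma$, and $|A_i-A|\le\sigma$;
- $3\nu\le\sigma\le\sqrt{\nu W}$ and $\nu\le10^{-6}W$.

Let $L$ be the coherence of a central donor, in the frame rotating at its own transition frequency. We prove in the Supplementary Material that, for $t\ge1/\nu$ and all $s\le t$,

$$1-\mathbb E\,\mathrm{Re}\,L(s)\le C\left[\sqrt z+z\ln^2\frac\sigma\nu\right],\qquad z=\frac{\nu^2t}{\sigma}. \tag{7}$$

Here $\mathbb E$ averages over positions and local fields. The constant $C$ does not depend on $n$, $\sigma$, $t$ or the sample. A Hahn echo of length $2s$ with an ideal refocusing pulse obeys the same bound with $4C$. No secular approximation or cluster truncation is made. For $\sigma\gg\nu$ it follows that

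$$T_{2e}\ge c\,\frac{\sigma}{\nu^2\ln^2(\sigma/\nu)} , \tag{8}$$

with another constant $c>0$. Thus the saturation described by Eq. (1) does not occur. The gain over $1/\nu$ grows almost linearly with $\sigma/\nu$, a ratio that can reach $2\times10^4$ within the stated window at the concentration of Ref. [1].

We have not optimized $c$, so Eq. (8) establishes a scaling and not a number. A golden-rule estimate for our example, which is not a rigorous bound, gives $T_{2e}\approx1.9\,\sigma/\nu^2$ for Gaussian fields of r.m.s. value $\sigma$. This is about 8 s for $\sigma=10$ kHz and 85 s for 100 kHz. The latter would need more magnetic disorder than is estimated for the samples of Ref. [1] (see Ref. [2]).

We now turn to an ensemble in which every donor is prepared in the qubit levels, for example by optical pumping [12] followed by pulses. No disorder is then needed, because there are no third-level neighbours. For identical donors at the 132 mT CT, the leading interaction is a second-order Ising coupling $\frac14\zeta\,\sigma^z_i\sigma^z_j$, where $\sigma^z=|u\rangle\langle u|-|l\rangle\langle l|$. Its strength is

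$$\zeta=\frac{J_0^2\,G(\theta)}{w\,r^6},\qquad G=-0.019-0.980\cos^2\theta+1.751\cos^4\theta . \tag{9}$$

Here $w=W/(4\sqrt5)=824.6$ MHz, and $\theta$ is the angle between the pair axis and the field. The numerical coefficients neglect $\gamma_n$, which alters them at the per cent level.

In the Supplementary Material we prove that this Ising model gives the exact dynamics of any finite cluster as $n\to0$ at fixed $\nu^2t$. Letting the cluster grow afterwards gives the Hahn echo decay

$$L(t)=e^{-\sqrt{t/T_{2e}}},\qquad T_{2e}=\frac{9w}{4\pi^3\,\overline{|G|^{1/2}}^{\,2}\,\nu^2}\ \ge\ 0.5\,\frac w{\nu^2}, \tag{10}$$

where the bar denotes an average over directions. At $n=3.6\times10^{14}$ cm$^{-3}$, the right-hand side is $1.9\times10^5$ s, almost five orders of magnitude above the dFF-limited value of Ref. [1]. At $10^{16}$ cm$^{-3}$ it is still about 240 s. The expansion parameter at the lower concentration is the ratio of $\nu/2\pi=19$ Hz to a gap of 27 MHz.

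These are theoretical limits set by donor–donor dipolar coupling, and we report no measurement. They omit spin–lattice relaxation, pulse errors, electric field noise and fluctuations of the local fields. The relaxation time is 9 s at 4.8 K [1] and of order $10^3$ s at millikelvin temperatures [13], so it would cut off Eq. (10) long before dipolar coupling does. Imperfect preparation or relaxation also restores some third-level flip-flops. We claim no improvement in natural silicon, where $^{29}$Si dynamics dominates [1,14].

We have shown that the dFF limit belongs to dipole-allowed CTs and is not intrinsic to a given donor concentration. Moving to a dark CT of the same donor, at a similar field and frequency, removes it at the cost of a longer pulse sequence. This should allow dense donor ensembles and arrays to store quantum states without tuning individual donors apart.

---

# Supplementary Material

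## Positions and sensitivities of the clock transitions

From Eq. (3), $f=\frac W2(R_m+R_{m'})-\gamma_nB(m-m')$, so that

$$\frac{df}{dB}=\frac\gamma2(\cos\beta_m+\cos\beta_{m'})-\gamma_n(m-m').$$

For $|m|\le4$ we have $\partial_x\cos\beta_m=(1-m^2/25)/R_m^3>0$. Hence $df/dB$ is strictly increasing, and it is positive at large $B$. There is thus one CT at $B>0$ if the slope at $B=0$ is negative, and none otherwise.

That slope is $\gamma(m+m')/10-\gamma_n(m-m')$. Since $8\gamma_n<\gamma/10$, it is negative exactly when $m+m'<0$ (36 pairs) or $m=-m'>0$ (4 pairs). Twelve of these 40 pairs have $|m-m'|\le1$.

For $\gamma_n=0$ the CT condition is $\cot\beta_m=-\cot\beta_{m'}$, where $\cot\beta_m=(x-\sin\alpha)/\cos\alpha$. Its solution is $x=\sin(\alpha+\alpha')/(\cos\alpha+\cos\alpha')$, at which $\sin\beta_m=\sin\beta_{m'}=\cos\frac12(\alpha-\alpha')$. Using $R_m=\cos\alpha/\sin\beta_m$ gives Eq. (4).

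The largest dark value is $x=0.642$, for $\{m,m'\}=\{-2,-4\}$. For our example, $\gamma_n$ shifts $x$ from $1/2$ by $\delta x=4\gamma_n/(0.954\,\gamma)=1.05\times10^{-3}$.

We need two facts about a donor subject to the disorder described in the main text, for which $\sigma\le10^{-3}W$. The disorder changes $x$ by at most $4.3\,\sigma/W$, so $|x|\le0.65$.

**(a) The qubit stays close to the CT.** For $|m|\le4$, $\partial_x\cos\beta_m=\sin^3\beta_m/\cos\alpha\le5/3$. Therefore $\eta=\langle M_z\rangle_u-\langle M_z\rangle_l$ satisfies

$$|\eta|\le8\sigma/W .$$

At the CT itself, $\langle S_z\rangle_u-\langle S_z\rangle_l=(m-m')\gamma_n/\gamma$, which is at most $0.002$ in modulus. With disorder it remains below $0.01$.

**(b) Every transition to a third level is field-sensitive.** With $a=m/5$, we have $\partial_a\cos\beta=(1+ax)/R^3$. On $-1\le a\le1$ this is at least $(1+|x|)^{-2}$. Distinct levels with the same $F$ therefore differ in $\langle S_z\rangle$ by at least $0.1/1.65^2>0.036$. Combining this with (a), every level $p\notin\{u,l\}$ obeys

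$$|\langle S_z\rangle_p-\langle S_z\rangle_u|\ge0.02,\qquad|\langle S_z\rangle_p-\langle S_z\rangle_l|\ge0.02 .$$

## Coherence in an unpolarized ensemble

We construct an operator that is almost conserved in the rotating frame, in the spirit of work on asymptotic many-body localization [15]. Throughout, $C$ denotes constants independent of $n$, $\sigma$, $t$ and the sample.

For $N$ donors, define $\langle X,Y\rangle=20^{-N}\mathrm{Tr}\,X^\dagger Y$, with norm $\|\cdot\|$. Let $O=\sqrt{20}\,|u\rangle\langle l|$ act on the central donor 0, whose transition frequency is $\omega_0$. The map $\mathcal KX=[H,X]-\omega_0X$, with $H$ the total Hamiltonian, is self-adjoint. The coherence is $L(s)=\langle O,e^{i\mathcal Ks}O\rangle$.

Put $\epsilon(s)=\|e^{i\mathcal Ks}O-O\|$, so that $1-\mathrm{Re}\,L=\epsilon^2/2$. For any operator $Y$ and $s\le t$,

$$\epsilon(s)\le2\|Y\|+t\,\|\mathcal K(O+Y)\|. \tag{S1}$$

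An ideal refocusing pulse maps $O$ to $O^\dagger$, up to a phase. The errors from the two halves of an echo add to at most $2\epsilon(s)$, so the echo loss is at most $2\epsilon(s)^2$. It is therefore enough to bound $\epsilon$.

Let $g_{ij}$ be the operator norm of $V_{ij}$. By rotational invariance, $g_{ij}=\kappa J_0/r_{ij}^3$ for a fixed $\kappa\approx1$. Define $\Lambda_i^2=\sum_kg_{ik}^2$.

**Flip-flop channels.** Since $\langle l|\vec M|u\rangle=0$,

$$[M^\alpha,|u\rangle\langle l|]=\eta\,\delta_{\alpha z}|u\rangle\langle l|+\sum_{p\ne u,l}\left(M^\alpha_{pu}|p\rangle\langle l|-M^\alpha_{lp}|u\rangle\langle p|\right).$$

Expand $\vec M_j$, in the eigenbasis of donor $j$, into its off-diagonal matrix units and its traceless diagonal part. This gives

$$\mathcal KO=\sum_jZ_j+\sum_{j,c}X_{jc}.$$

The $Z_j$ come from the $\eta$ term and obey $\|Z_j\|\le C|\eta|g_{0j}$. The channel index $c$ takes fewer than $10^3$ values, and $\|X_{jc}\|\le2g_{0j}$. All these operators are mutually orthogonal, and each has zero partial trace on donor 0 and on donor $j$.

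Each $X_{jc}$ is an eigenoperator of the non-interacting part of $\mathcal K$. Its eigenvalue $\delta_{jc}$ is $E_p-E_u$ or $E_l-E_p$ for donor 0, plus a level difference of donor $j$. By (b), $|\partial\delta_{jc}/\partial h_0|\ge0.02$. Conditional on everything except $h_0$, the probability density of $\delta_{jc}$ is thus at most $50/\sigma$.

This is the step that fails at an allowed CT. There, the terms $p=l$ and $p=u$ also appear, and they give a channel that $h_0$ does not detune to first order.

**The trial operator.** Set $\Gamma_j^2=t^{-2}+\Lambda_0^2+\Lambda_j^2$, and define

$$Y=\sum_jY_j,\qquad Y_j=-\sum_c\frac{\delta_{jc}X_{jc}}{\delta_{jc}^2+\Gamma_j^2},\qquad\Phi=\sum_{j,c}\frac{\Gamma_j^2\|X_{jc}\|^2}{\delta_{jc}^2+\Gamma_j^2}.$$

Orthogonality gives $\sum_j\Gamma_j^2\|Y_j\|^2\le\Phi$, and hence $\|Y\|\le t\sqrt\Phi$. Moreover,

$$\mathcal K(O+Y)=\sum_jZ_j+\sum_{j,c}\frac{\Gamma_j^2X_{jc}}{\delta_{jc}^2+\Gamma_j^2}+[V,Y].$$

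The first sum has norm at most $C|\eta|\Lambda_0$, and the second at most $\sqrt\Phi$. The commutator has two kinds of terms.

1. The terms $[V_{0j},Y_j]$ have total norm at most $2\sum_jg_{0j}\|Y_j\|\le2\sqrt\Phi$, by the Cauchy–Schwarz inequality.
2. The terms $[V_{0k},Y_j]$ and $[V_{jk},Y_j]$, with $k\ne0,j$, have zero partial trace on each of the donors $0,j,k$. On the shared donor this holds because a commutator is traceless. On the other two it holds because $Y_j$ and $\vec M$ are traceless there.

Terms of the second kind on different triples are therefore orthogonal, and each triple receives four terms. Their total squared norm is at most

$$4\sum_j\sum_{k\ne0,j}4(g_{0k}^2+g_{jk}^2)\|Y_j\|^2\le16\,\Phi .$$

Equation (S1) now yields

$$\epsilon(s)\le t\left(C|\eta|\Lambda_0+9\sqrt\Phi\right). \tag{S2}$$

**Average over the local field.** We use $\epsilon\le2$, the subadditivity of $\min(1,\cdot)$, and the elementary bound

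$$\int d\delta\,\min\left(1,\frac{y^2\Gamma^2}{\delta^2+\Gamma^2}\right)\le\Gamma\min(4y,\pi y^2).$$

With $\bar\eta=8\sigma/W$ and $b(g)=\min(tg,t^2g^2)/\sigma$, averaging the square of Eq. (S2) over $h_0$ gives

$$\mathbb E_{h_0}\epsilon^2\le C\min(1,\bar\eta^2t^2\Lambda_0^2)+C\sum_j\min\big(1,b(g_{0j})\Gamma_j\big). \tag{S3}$$

**Average over positions.** Choose units with $\kappa\nu=1$; the factor $\kappa$ affects only constants. Then $t\gtrsim1$ and $z\simeq t/\sigma$. The couplings seen from any point form a Poisson process of intensity at most $(4\pi/3)\,dg/g^2$. For $\Lambda^2=\sum g^2$ and any $y>0$,

$$\mathbb E\min(1,y^2\Lambda^2)\le\frac{4\pi}3\int_0^\infty\min(1,y^2g^2)\frac{dg}{g^2}=\frac{8\pi}3\,y .$$

The first term of Eq. (S3) therefore contributes at most $C\sigma t/W$. This is at most $Cz$, because $\sigma^2\le\nu W$.

The same inequality gives $\Pr(\Lambda>\lambda)\le8\pi/(3\lambda)$. Integrating this tail, we find

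$$\mathbb E\min(1,b\Lambda)\le Cb\ln(e+1/b).$$

For the sum in Eq. (S3) we use the Mecke formula [16]. It states that the expected sum over donors $j$ equals $n\int d^3r_j$ of the expected summand, with the remaining donors again Poisson distributed.

Writing $g=g_{0j}$, we have $\Gamma_j\le1/t+\sqrt2g+\Lambda_0'+\Lambda_j'$. The primed quantities exclude the pair $(0,j)$ and obey the tail bound above. The term $\sqrt2g$ contributes at most

$$C\int_0^\infty\min\left(1,\frac{\sqrt2\,tg^2}\sigma\right)\frac{dg}{g^2}\le C\sqrt z .$$

With $y=tg$ and $b=\min(y,y^2)/\sigma$, the other three terms contribute at most

$$Ct\int_0^\infty\min\big(1,b\ln(e+1/b)\big)\frac{dy}{y^2}.$$

The ranges $y<1$, $1<y<\sigma$ and $y>\sigma$ give at most $Cz\ln\sigma$, $Cz\ln^2\sigma$ and $Cz$, respectively. Adding these contributions proves Eq. (7).

## Coherence in a prepared ensemble

At $x=1/2$ and $\gamma_n=0$, the levels are $-A/4\pm w\sqrt{25+4m}$, and $\cos\beta_m=(5+2m)/\sqrt{5(25+4m)}$. In the basis $|{\uparrow},m-\frac12\rangle$, $|{\downarrow},m+\frac12\rangle$, the eigenvectors are $(\cos\frac{\beta_m}2,\sin\frac{\beta_m}2)$ for $F=5$ and $(-\sin\frac{\beta_m}2,\cos\frac{\beta_m}2)$ for $F=4$. Table S1 follows.

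**Table S1.** Transitions out of the qubit levels. The energy change is $w\omega$. The weight $q$ is the squared matrix element of $S_+$, $S_-$ or $S_z$, for $\Delta m=+1$, $-1$ or $0$ respectively.

| From | To $(F,m)$ | $\Delta m$ | $\omega$ | $q$ | $\Delta\langle S_z\rangle$ |
|---|---|---|---|---|---|
| $u$ | $(5,1)$ | $+1$ | $0.38516$ | $0.21853$ | $0.0671$ |
| $u$ | $(4,1)$ | $+1$ | $-10.38516$ | $0.05786$ | $-0.5143$ |
| $u$ | $(5,-1)$ | $-1$ | $-0.41742$ | $0.25588$ | $-0.0772$ |
| $u$ | $(4,-1)$ | $-1$ | $-9.58258$ | $0.46773$ | $-0.3700$ |
| $u$ | $(4,0)$ | $0$ | $-10$ | $0.2$ | $-0.4472$ |
| $l$ | $(4,-3)$ | $+1$ | $-0.60555$ | $0.15534$ | $-0.1616$ |
| $l$ | $(5,-3)$ | $+1$ | $6.60555$ | $0.12105$ | $-0.2856$ |
| $l$ | $(5,-5)$ | $-1$ | $5.23607$ | $0.72361$ | $-0.7236$ |
| $l$ | $(5,-4)$ | $0$ | $6$ | $0.2$ | $-0.4472$ |

**Absence of resonances.** Let $\Omega_1$ be the nine values of $\omega$ in the table. Two applications of $\vec M$ change the energy of a qubit level by an element of

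$$\Omega_2=\Omega_1\cup\{0,\ 0.74456,\ -0.87689,\ -1.12311,\ 7.12311,\ -9.12311,\ -10.74456\}.$$

The value 0 occurs only on return to the initial level, since two steps cannot connect $u$ and $l$.

Consider sums of two elements of $\Omega_2$, not both zero, and sums of two elements of $\Omega_1$ with one of $\Omega_2$. The elements fall into a small group ($|\omega|<1.13$), a positive group (5.2 to 7.2) and a negative group ($-10.8$ to $-9.1$). A sum can approach zero in only two ways:

- All its terms are small. The smallest modulus is then $|0.38516-0.41742|=0.03226$.
- It has two positive terms and one negative term. The smallest modulus is then $2(5.23607)-10.38516=0.087$.

All these sums thus correspond to at least 26.6 MHz. At the true CT, each term shifts by at most $0.73\,W\delta x+2\gamma_nB<7.6$ MHz. No sum shifts by more than 23 MHz, so none vanishes.

**Effective dynamics.** Fix $N$ distinct positions and dilate them, so that the interaction becomes $\lambda V$ with $\lambda\propto n$. Write $\vec M=\mu\hat z+\delta\vec M$, where $P\,\delta\vec M\,P=0$ by Eq. (5).

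After dropping a constant, $V=\sum_DV_D$, where $D$ runs over single donors and pairs. Acting on a product $|s\rangle$ of qubit levels, $V_D$ takes every donor in $D$ out of the qubit levels.

Let $H_*$ be the sum of the single-donor Hamiltonians, and let $E_s$ be the energy of $|s\rangle$. By the absence of resonances, $|s_1\rangle=-(H_*-E_s)^{-1}V|s\rangle$ is well defined. Now consider the part of $V|s_1\rangle$ at energy $E_s$, which arises from two successive terms $V_D$ and $V_{D'}$.

- If $D$ and $D'$ overlap, the energy change is one of the sums above, unless every donor returns to its initial level. Only $|s\rangle$ itself can therefore appear.
- If $D$ and $D'$ are disjoint, with energy changes $\delta$ and $\delta'$, the two orderings add to an amplitude proportional to $1/\delta+1/\delta'$. This vanishes when $\delta+\delta'=0$.

That part of $V|s_1\rangle$ is thus $e_s|s\rangle$ for some number $e_s$, and we can solve $(H_*-E_s)|s_2\rangle=e_s|s\rangle-V|s_1\rangle$. The vector $|\psi\rangle=|s\rangle+\lambda|s_1\rangle+\lambda^2|s_2\rangle$ satisfies

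$$(H_*+\lambda V-E_s-\lambda^2e_s)|\psi\rangle=O(\lambda^3).$$

At fixed $\lambda^2t$, it follows that

$$e^{-iHt}|s\rangle=e^{-i(E_s+\lambda^2e_s)t}|s\rangle+O(\lambda).$$

Different sets $D$ lead to orthogonal intermediate states, so $e_s$ is a sum of one-donor and two-donor terms. The limiting dynamics is therefore an Ising model, with $\zeta=e_{uu}+e_{ll}-2e_{ul}$ computed from the two-donor shifts.

**The Ising coupling.** Give the rows of Table S1 signed weights $\tilde q=q$ for $u$ and $\tilde q=-q$ for $l$. Define

$$Q_{kk'}=\sum\frac{\tilde q\,\tilde q'}{\omega+\omega'},$$

where the sum runs over pairs of rows with $\Delta m=k$ and $\Delta m=k'$. The standard expansion of Eq. (6) in $S_z$ and $S_\pm$ gives

$$-G=(1-3\cos^2\theta)^2\left(Q_{00}+\tfrac18Q_{+-}\right)+\tfrac92\sin^2\theta\cos^2\theta\,(Q_{+0}+Q_{-0})+\tfrac9{16}\sin^4\theta\,(Q_{++}+Q_{--}).$$

The table yields

$$Q_{00}=0.0213,\quad Q_{+-}=-1.6755,\quad Q_{+0}=0.0084,\quad Q_{-0}=0.0505,\quad Q_{++}=0.3526,\quad Q_{--}=0.0151 .$$

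Substituting these values gives Eq. (9).

**The echo.** Prepare each donor in an equal superposition of $u$ and $l$. The refocusing pulse cancels all one-donor terms, and the echo of donor 0 is $\prod_j\cos(\zeta_{0j}t/2)$. Averaging over uniform positions and letting $N\to\infty$ gives, as in Ref. [17],

$$L(t)=\exp\left[-n\int d^3r\,\big(1-\cos(\zeta t/2)\big)\right].$$

With $v=r^3$ and $\int_0^\infty[1-\cos(b/v^2)]\,dv=\sqrt{\pi|b|/2}$, the exponent becomes

$$-\frac{2\pi^{3/2}}3\,\overline{|G|^{1/2}}\;\nu\sqrt{t/w}.$$

The polynomial $G$ changes sign at $|\cos\theta|=0.760$, and direct integration gives $\overline{|G|}=0.14$. The Cauchy–Schwarz inequality $\overline{|G|^{1/2}}^{\,2}\le\overline{|G|}$ then completes Eq. (10).

## Golden-rule estimate for the unpolarized ensemble

This section is an estimate, and no result above depends on it. We treat flip-flops as incoherent and assume that each neighbour samples all levels and local fields.

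For each row of Table S1, the flip-flop amplitude is $KJ_0(1-3\cos^2\theta)/r^3$. Here $|K|=q$ for $\Delta m=0$, and $|K|=q/4$ otherwise. For Gaussian fields of r.m.s. value $\sigma$, the density of detunings at zero is $\rho=1/(2\sqrt\pi\,\sigma|\Delta\langle S_z\rangle|)$.

Each level has occupation $1/20$, so one neighbour damps the coherence at the rate

$$\frac{\pi J_0^2(1-3\cos^2\theta)^2}{20\,r^6}\sum\rho K^2 .$$

Förster's spatial average [18] then gives

$$L(t)\approx\exp\left[-\frac{16\pi^2}{9\sqrt3}\,\nu\left(\frac t{20}\sum\rho K^2\right)^{1/2}\right].$$

The table gives $\sum K^2/|\Delta\langle S_z\rangle|=0.372$, so $T_{2e}\approx1.9\,\sigma/\nu^2$. The exponent has the same $\sqrt z$ form as the leading term of the rigorous bound in Eq. (7).
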